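\documentclass[12pt,fleqn]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}

\numberwithin{equation}{section}

\newcommand{\con}{\mathfrak c}
\newcommand{\eps}{\varepsilon}
\newcommand{\alg}{\mathfrak A}
\newcommand{\algb}{\mathfrak B}
\newcommand{\algc}{\mathfrak C}
\newcommand{\DD}{\mathcal D}
\newcommand{\EE}{\mathcal E}
\newcommand{\HH}{\mathcal H}
\newcommand{\NN}{\mathcal N}
\newcommand{\UU}{\mathcal U}
\newcommand{\VV}{\mathcal V}
\newcommand{\er}{\mathbb R}
\newcommand{\vf}{\varphi}
\newcommand{\ol}{\overline}
\newcommand{\sm}{\setminus}
\newcommand{\sub}{\subseteq}
\DeclareMathOperator{\wn}{int}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\title{Normal measures on continua}
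\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{28C15, 28A60, 54D05, 54F15, 03E17}

\begin{abstract}
We prove in ZFC that every atomless probability algebra is the measure algebra of a normal measure supported by a one-dimensional continuum, and we find all possible weights of such a continuum. For the Lebesgue algebra the least one is $\cof(\NN)$. A path-connected continuum with a normal measure exists if and only if $\cov(\NN_{\omega_1})=\omega_1$, and a contractible one never exists.
\end{abstract}

\maketitle

\section{Introduction}

All compact spaces are Hausdorff, and $P(K)$ stands for the set of Radon probability measures on a compact space $K$. A measure $\mu\in P(K)$ is {\em normal} if it vanishes on closed nowhere dense sets. We say that $K$ {\em supports} $\mu$ if every nonempty open set has positive measure. A {\em continuum} is a compact connected space with more than one point; it need not be metrizable. Dimension means covering dimension.

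Let $\alg$ be a probability algebra, that is, the measure algebra of a probability space. We say that $K$ {\em represents} $\alg$ if $K$ supports a normal measure whose measure algebra is isomorphic to $\alg$ by a measure-preserving isomorphism. The Stone space of $\alg$ is the classical example. We write $\pi(\alg)$ for the least size of an order-dense subset of $\alg$. The null ideal of the usual measure on $2^\tau$ is denoted by $\NN_\tau$, and $\NN=\NN_\omega$. As usual, $\cof$ and $\cov$ are the cofinality and the covering number of an ideal.

Fishel and Papert \cite{FP64} showed that a locally connected continuum carries no normal measure, and asked about connected spaces. Plebanek \cite{Pl15} answered their question by constructing a continuum of weight $\con$ that supports a normal measure; see also \cite[Theorem 4.7.24]{DDLS}. That measure has uncountable Maharam type. Later, assuming $\cof(\NN)=\omega_1$ and building on Kunen \cite{Ku81}, he obtained Corson compact examples of weight $\omega_1$ in which the type can be either $\omega$ or $\omega_1$, see \cite{Pl20}. These results suggest the following.

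\begin{problem}\label{problem}
Which probability algebras are represented by continua, and of what weights? Can such a continuum be path-connected, or even contractible?
\end{problem}

A normal measure on a continuum vanishes on points, so its algebra is atomless. Our main result says, in ZFC, that connectedness imposes no other restriction on the algebra or on the weight.

\begin{theorem}\label{main}
For an atomless probability algebra $\alg$ and a cardinal $\kappa$ the following are equivalent:
\begin{itemize}
\item[(i)] $\pi(\alg)\le\kappa\le|\alg|$;
\item[(ii)] $\alg$ is represented by a compact space of weight $\kappa$;
\item[(iii)] $\alg$ is represented by a one-dimensional continuum of weight $\kappa$.
\end{itemize}
\end{theorem}

\begin{corollary}\label{weights}
There is a continuum of weight $\kappa$ supporting a normal measure if and only if $\kappa\ge\cof(\NN)$. It can be taken one-dimensional, and for $\cof(\NN)\le\kappa\le\con$ the measure can be taken of countable type.
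\end{corollary}

The existence of a path-connected example turns out to be undecidable. Call $\alg$ {\em nowhere separable} if the algebra below each nonzero element has uncountable Maharam type.

\begin{theorem}\label{paths}
The following are equivalent:
\begin{itemize}
\item[(i)] $\cov(\NN_{\omega_1})=\omega_1$;
\item[(ii)] some path-connected continuum carries a normal measure;
\item[(iii)] every nowhere separable probability algebra $\alg$ is represented by a path-connected continuum of weight $\pi(\alg)$ whose homotopy groups are all trivial.
\end{itemize}
\end{theorem}

Condition (i) holds under CH and in the Cohen model, and fails under MA$(\omega_1)$. It is the condition that, by Kunen and van Mill \cite{KM95}, governs the existence of nonseparable measures on Corson compacta. Triviality of the homotopy groups in (iii) cannot be improved to contractibility.

\begin{theorem}\label{rigid}
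Let $\mu\in P(K)$ be normal and let $H:K\times[0,1]\to K$ be continuous, with $H(x,0)=x$ for all $x\in K$. Then $H(x,t)=x$ for every $t$ and every $x$ in the support of $\mu$. In particular, no contractible continuum carries a normal measure.
\end{theorem}

We retain from \cite{Pl15} the idea of attaching intervals over a closed set of positive measure, and from \cite{Pl20} a way of doing so without enlarging the measure algebra. The latter was used there for metrizable spaces. A theorem of Burke \cite{Bu89} allows us to carry it out at every weight below $\pi(\alg)$, when $\alg$ is homogeneous. We leave open when a path-connected continuum can carry a normal measure of countable type; see the end of Section \ref{last}.

\section{Preliminaries}

Write $\alg(\mu)$ for the measure algebra of $\mu$, and $\alg_\tau$ for that of the usual measure $\lambda$ on $2^\tau$, where $\tau$ is infinite. By Maharam's theorem \cite[\S332]{Fr}, an atomless probability algebra has a partition of unity $(a_n)_{n<\omega}$ such that the algebra below $a_n$, with normalized measure, is isomorphic to some $\alg_{\tau_n}$. Moreover, every probability algebra of type at most $\tau$ has a measure-preserving embedding into $\alg_\tau$. We also need the relations
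\begin{equation}\label{density}
\pi(\alg_\omega)=\cof(\NN),\qquad \max(\tau,\cof(\NN))\le\pi(\alg_\tau)\le|\alg_\tau|=\tau^\omega .
\end{equation}
The first is due to Cicho\'n, Kamburelis and Pawlikowski \cite{CKP85}; for the others see \cite[524M]{Fr}. In particular, $\pi(\alg_\tau)$ is uncountable.

\begin{lemma}\label{bounds}
If $\mu\in P(K)$ is normal then $\mu(\wn B)=\mu(B)$ for every Borel set $B$. If, in addition, $K$ supports $\mu$ then $\pi(\alg(\mu))\le w(K)\le|\alg(\mu)|$.
\end{lemma}

\begin{proof}
The first assertion holds for closed sets, whose boundaries are nowhere dense, and extends to Borel sets by regularity. Suppose that $K$ supports $\mu$. By the first assertion, the nonempty members of any base give a dense subset of $\alg(\mu)$. The regular open sets form a base, and the symmetric difference of two distinct ones has nonempty interior, so they define distinct elements of $\alg(\mu)$.
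\end{proof}

Let $X$ be the Stone space of a probability algebra $\alg$. We identify the elements of $\alg$ with the clopen subsets of $X$. The measure of $\alg$ extends to a normal measure $m$ supported by $X$, with $\alg(m)=\alg$. Since $X$ is extremally disconnected, closures of open sets are clopen, and every continuous map from a dense open subset of $X$ into a compact space extends continuously to $X$. We shall use Gleason's theorem \cite{Gl58}: if $R$ is compact and extremally disconnected, $p:A\to B$ is a continuous surjection of compact spaces and $u:R\to B$ is continuous, then $u=p\circ s$ for some continuous $s:R\to A$.

A continuous surjection $\vf:X\to K$ is {\em irreducible} if every nonzero $a\in\alg$ contains $\vf^{-1}(V)$ for some nonempty open $V\sub K$. Equivalently, for every such $a$ there is a nonzero $u\in C(K)$ such that $u\circ\vf$ vanishes outside $a$.

\begin{lemma}\label{irr}
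If $\vf:X\to K$ is irreducible then $K$ represents $\alg$.
\end{lemma}

\begin{proof}
Let $\mu$ be the image of $m$ under $\vf$. As $\vf$ is onto, $K$ supports $\mu$. If $F\sub K$ is closed and $\mu(F)>0$ then $\vf^{-1}(F)$ contains a nonzero $a\in\alg$, so $F$ contains a nonempty open set. Thus $\mu$ is normal. Taking preimages gives a measure-preserving embedding of $\alg(\mu)$ into $\alg$. Its range is order-dense and closed under countable suprema, so it is all of $\alg$ by the countable chain condition.
\end{proof}

The next lemma is a form of Burke's theorem \cite{Bu89} that the weak density of $\alg_\tau$ equals its density. We include a proof. Two elements of an algebra {\em meet} if their infimum is nonzero.

\begin{lemma}\label{split}
If $\DD\sub\alg_\tau\sm\{0\}$ and $|\DD|<\pi(\alg_\tau)$ then there is a partition of unity $(c_n)_{n<\omega}$ in $\alg_\tau$ such that every $c_n$ meets every $d\in\DD$.
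\end{lemma}

\begin{proof}
It suffices to find, for each such $\DD$, one element that {\em splits} $\DD$, meaning that both it and its complement meet every $d\in\DD$. Indeed, put $r_0=1$. Given $r_n$ meeting every $d\in\DD$, split $\{d\wedge r_n:d\in\DD\}$ to divide $r_n$ into two parts $c_n,r_{n+1}$, each meeting every $d\in\DD$. At the end add $\inf_n r_n$ to $c_0$.

Let $\theta=\max(|\DD|,\omega)$, so $\theta<\pi(\alg_\tau)$. Each element of $\alg_\tau$ depends on countably many coordinates. Hence, if $\theta<\tau$, an unused coordinate splits $\DD$. Assume now that $\tau\le\theta$.
\medskip

{\sc Claim.} If $\EE\sub\alg_\tau\sm\{0\}$, $|\EE|\le\theta$ and $\eps>0$, then some $v\in\alg_\tau$ with $\lambda(v)<\eps$ meets every $e\in\EE$.
\medskip

For each basic cylinder $C\sub 2^\tau$ fix an isomorphism $h_C$ of $\alg_\tau$ onto the algebra below $C$ that multiplies the measure by $\lambda(C)$. There are at most $\theta$ elements $h_C(e)$, so some nonzero $a$ contains none of them. Approximating $a$ by a finite disjoint union of cylinders, we find $C$ with $\lambda(C\sm a)<\eps\lambda(C)$. Then $v=h_C^{-1}(C\sm a)$ is as claimed.
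\medskip

Put $\Omega=2^\tau$, view $\alg_\tau$ as the measure algebra of $\Omega^\omega$, and represent each $d\in\DD$ by a set in the product $\sigma$-algebra. Fix $d\in\DD$. Take a set $d'$ depending on finitely many factors, such that $d\cap d'$ has more than half of the measure of $d'$. Let $n=n(d)$ be the index of a factor on which $d'$ does not depend. Write points of $\Omega^\omega$ as $(y,z)$, where $y\in\Omega$ is the $n$th coordinate, and let $d_z=\{y:(y,z)\in d\}$. By Fubini's theorem the sets
\begin{align*}
Z_d&=\{z:\lambda(d_z)>1/2\},\\
e_d&=\{y\in\Omega:\{z\in Z_d:(y,z)\in d\}\mbox{ is not null}\}
\end{align*}
have positive measure. By the Claim there are sets $v_k\sub\Omega$, for $k<\omega$, with $\lambda(v_k)<2^{-k-1}$ and $\lambda(v_k\cap e_d)>0$ for all $d\in\DD$. Define
\[c=\{x\in\Omega^\omega:\ \{k:x_k\in v_k\}\mbox{ is finite and of even size}\}.\]

Suppose that some $d\in\DD$ is, up to a null set, contained in $c$ or disjoint from $c$. Let $n=n(d)$. By the Borel--Cantelli lemma, for almost every $z$ the section $c_z$ is $v_n$ or $\Omega\sm v_n$. So for almost every $z$ the section $d_z$ is almost contained in one of these two sets. For $z\in Z_d$ it has to be the second, because $\lambda(v_n)<1/2$. Hence $d\cap(v_n\times Z_d)$ is null, contrary to $\lambda(v_n\cap e_d)>0$. Thus $c$ splits $\DD$.
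\end{proof}

The following fact is also known, cf.\ \cite[Section 4]{BNP16}.

\begin{lemma}\label{cover}
If $\mu\in P(K)$ and $K$ is a union of $\omega_1$ many $\mu$-null sets then $\cov(\NN_{\omega_1})=\omega_1$. If, moreover, $\mu$ is of countable type then $\cov(\NN)=\omega_1$.
\end{lemma}

\begin{proof}
Let $N_\xi$, $\xi<\omega_1$, be null sets. Choose closed sets $F_{\xi,n}\sub K\sm N_\xi$ with $\mu(\bigcup_nF_{\xi,n})=1$. The complete subalgebra of $\alg(\mu)$ that they generate embeds into $\alg_{\omega_1}$; let $E_{\xi,n}\sub2^{\omega_1}$ represent the image of $F_{\xi,n}$. If $\cov(\NN_{\omega_1})>\omega_1$, some point $t$ lies in $\bigcup_nE_{\xi,n}$ for every $\xi$ and lies in no null intersection of finitely many sets $E_{\xi,n}$. Choose $n(\xi)$ with $t\in E_{\xi,n(\xi)}$. The sets $F_{\xi,n(\xi)}$ have the finite intersection property, and a common point of them is in no $N_\xi$. For $\mu$ of countable type use $\alg_\omega$ in place of $\alg_{\omega_1}$.
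\end{proof}

Finally, we quote two topological theorems. Let $M$ be the Menger curve, a one-dimensional metrizable continuum, and let $Q$ be the Hilbert cube.

\begin{theorem}[Wilson \cite{Wi72}]\label{wilson}
Every locally connected metrizable continuum, in particular $Q$, is the image of $M$ under a continuous open map with connected fibres.
\end{theorem}

\begin{theorem}[Marde\v{s}i\'c \cite{Ma60}]\label{mardesic}
Every continuous map $L\to Y$ between compact spaces factors through a continuous surjection of $L$ onto a compact space $K$ with $\dim K\le\dim L$ and $w(K)\le w(Y)$.
\end{theorem}

\section{Proof of Theorem \ref{main}}

In the next three lemmas $X$ is the Stone space of $\alg_\tau$ and $\rho=\pi(\alg_\tau)$. For maps $\vf,g$ defined on $X$ we write $(\vf,g)$ for the map $x\mapsto(\vf(x),g(x))$. We begin by showing that countably many maps can be replaced by a single one.

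\begin{lemma}\label{mix}
Let $\vf:X\to K$ and $s_n:X\to T$, $n<\omega$, be continuous, where $K$ is compact, $w(K)<\rho$, and $T$ is compact and metrizable. Then there is a continuous $g:X\to T$ such that
\[(\vf,g)(X)=\ol{\bigcup_n(\vf,s_n)(X)}.\]
\end{lemma}

\begin{proof}
Fix a base of $K\times T$ of size less than $\rho$. Whenever $W$ is in this base and $(\vf,s_n)^{-1}(W)\ne\emptyset$, choose a nonempty clopen subset of this preimage. Apply Lemma \ref{split} to the chosen sets. The resulting partition $(c_n)$ has the property that $(\vf,s_n)(c_n)=(\vf,s_n)(X)$ for all $n$, since the left side is compact and dense in the right side. Put $g=s_n$ on $c_n$ and extend $g$ continuously from the dense open set $\bigcup_nc_n$ to $X$. Then $(\vf,g)(X)$ is the closure of $\bigcup_n(\vf,s_n)(c_n)$.
\end{proof}

Fix a continuous open surjection $p:M\to Q$ with connected fibres. Part (a) below produces the basic space of \cite{Pl15}, while part (b) will control the dimension.

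\begin{lemma}\label{basic}
Let $\vf:X\to K$ be a continuous surjection onto a compact connected space of weight less than $\rho$.
\begin{itemize}
\item[(a)] For every nonzero $b\in\alg_\tau$ there is a nonzero continuous $f:X\to[0,1]$, vanishing outside $b$, such that $(\vf,f)(X)$ is the connected set
\[(K\times\{0\})\cup(\vf(b)\times[0,1]).\]
\item[(b)] For every continuous $h:K\to Q$ there is a continuous $g:X\to M$ such that $p\circ g=h\circ\vf$ and $(\vf,g)(X)$ is connected.
\end{itemize}
\end{lemma}

\begin{proof}
For (a), apply Lemma \ref{mix} to $s_n=q_n\chi_b$, where $q_n$ runs through the rationals of $[0,1]$. The function defined in its proof vanishes outside $b$, and the image is as stated.

For (b), consider
\[P=\{(y,z)\in K\times M:h(y)=p(z)\}.\]
The projection $P\to K$ is a closed surjection with connected fibres, so $P$ is connected. It is enough to find $g$ with $(\vf,g)(X)=P$.

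Let $\{W_n:n<\omega\}$ be a base of $M$. As $p$ is open, the closure $R_n$ of $(h\circ\vf)^{-1}(p(W_n))$ is clopen, and $h\circ\vf$ maps $R_n$ into $p(\ol{W_n})$. Gleason's theorem, applied separately on $R_n$ and on $X\sm R_n$, gives a continuous $s_n:X\to M$ such that
\[p\circ s_n=h\circ\vf,\qquad s_n(R_n)\sub\ol{W_n}.\]
Thus $(\vf,s_n)(X)\sub P$. Let $(y,z)\in P$, say $y=\vf(x)$, and let $W$ be a neighbourhood of $z$. Choose $n$ with $z\in W_n\sub\ol{W_n}\sub W$. Then $x\in R_n$, so $s_n(x)\in W$. Hence $\bigcup_n(\vf,s_n)(X)$ is dense in $P$, and Lemma \ref{mix} provides $g$.
\end{proof}

\begin{lemma}\label{homog}
There is an irreducible map from $X$ onto a one-dimensional continuum.
\end{lemma}

\begin{proof}
Let $\{b_\alpha:\alpha<\rho\}$ be a dense family of nonzero elements of $\alg_\tau$. Choose finite sets $S_\alpha\sub\alpha$ so that every finite subset of $\rho$ occurs among them. For this, list each finite set $\rho$ many times and intersect the $\alpha$th term with $\alpha$. Put $T=[0,1]\times M$, and for each finite $S\sub\rho$ regard $T^S$ as a subspace of $Q$.

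We define continuous maps $(f_\alpha,g_\alpha):X\to T$ by recursion. Write
\[\vf_\alpha=(f_\beta,g_\beta)_{\beta<\alpha},\qquad K_\alpha=\vf_\alpha(X)\sub T^\alpha\qquad(\alpha\le\rho).\]
The inductive requirement is that $K_\alpha$ be connected. The space $K_0$ is a point. For limit $\alpha$, the space $K_\alpha$ is the inverse limit of the preceding ones, so the requirement is preserved.

Let $\alpha<\rho$. Then $w(K_\alpha)\le\max(|\alpha|,\omega)<\rho$. Lemma \ref{basic}(a), applied to $\vf_\alpha$ and $b_\alpha$, gives $f_\alpha$. Next apply Lemma \ref{basic}(b) to the map $(\vf_\alpha,f_\alpha)$ and to the projection of its image into $T^{S_\alpha}\sub Q$. We get $g_\alpha$ such that $K_{\alpha+1}$ is connected and
\begin{equation}\label{factor}
p\circ g_\alpha=\pr_{S_\alpha}\circ\,\vf_\alpha .
\end{equation}

Put $K=K_\rho$ and $\vf=\vf_\rho$. Each $f_\alpha$ is nonzero, vanishes outside $b_\alpha$ and factors through $\vf$. So $\vf$ is irreducible and $K$ is a continuum.

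Let $\UU$ be a finite open cover of $K$. By compactness there are a finite $S\sub\rho$ and a finite open cover $\VV$ of $\pr_S(K)$ whose preimage refines $\UU$. Take $\alpha$ with $S_\alpha=S$, and let $\gamma:K\to M$ be the coordinate map with $\gamma\circ\vf=g_\alpha$. By (\ref{factor}), $\pr_S=p\circ\gamma$ on $K$. The preimage of $\VV$ under $p$ gives an open cover of $\gamma(K)\sub M$. It has a finite open refinement in which no point belongs to three members. Pulling this back by $\gamma$, we obtain such a refinement of $\UU$. Hence $\dim K\le1$, and equality holds because $K$ is a continuum.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Clearly (iii) implies (ii), and (ii) implies (i) by Lemma \ref{bounds}. Assume (i), and let $X$ now be the Stone space of $\alg$. Take $a_n$ and $\tau_n$ from Maharam's theorem. After subdividing, we may assume that each value of the sequence $(\tau_n)$ occurs infinitely often. Then
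\[|\alg|=\prod_n\tau_n^\omega=\prod_n\tau_n .\]
By Lemma \ref{homog} there are irreducible maps $\vf_n:a_n\to K_n$ onto one-dimensional continua. Lemmas \ref{irr} and \ref{bounds} and (\ref{density}) give $w(K_n)\ge\tau_n$.

Choose points $y_n\in K_n$, and let $W$ be the quotient of the topological sum of the spaces $K_n$ obtained by identifying all the $y_n$. The space $W$ is normal and connected, and $\dim W=1$ by the countable sum theorem. Hence $L=\beta W$ is a continuum of dimension one; see \cite[Chapter 7]{En89} for these two facts on dimension. The union of the maps $\vf_n$ extends to a continuous surjection $\vf:X\to L$. Every uniformly bounded sequence of functions $u_n\in C(K_n)$ with $u_n(y_n)=0$ defines an element of $C(L)$. We use this in two ways.

First, a nonzero $a\in\alg$ contains $\vf_n^{-1}(V)$ for some $n$ and some nonempty open $V\sub K_n\sm\{y_n\}$. Take a nonzero $u_n$ vanishing outside $V$, and put $u_k=0$ for $k\ne n$. For the resulting $u\in C(L)$, the function $u\circ\vf$ vanishes on the closure of $\bigcup_{k\ne n}a_k$, which is $X\sm a_n$. So it vanishes outside $a$. Letting $a$ run through a dense set, we get a family $\UU_0\sub C(L)$ of size at most $\pi(\alg)$ that witnesses the irreducibility of $\vf$.

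Second, the Banach space $\{u\in C(K_n):u(y_n)=0\}$ has density $w(K_n)\ge\tau_n$. By Riesz's lemma its unit ball contains $\tau_n$ functions at mutual distances at least $1/2$. Choosing one of these for each $n$, in all possible ways, gives $\prod_n\tau_n=|\alg|$ elements of $C(L)$ at mutual distances at least $1/2$. Let $\UU_1$ consist of $\kappa$ of them.

The family $\UU_0\cup\UU_1$ defines a map of $L$ onto a compact subspace of $\er^\kappa$. By Theorem \ref{mardesic} there is a continuous surjection $q:L\to K$, with $\dim K\le1$ and $w(K)\le\kappa$, through which all members of $\UU_0\cup\UU_1$ factor. Because of $\UU_1$ we have $w(K)=\kappa$. Because of $\UU_0$ the map $q\circ\vf$ is irreducible. Thus $K$ is a one-dimensional continuum of weight $\kappa$, and it represents $\alg$ by Lemma \ref{irr}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{weights}]
If a continuum $K$ supports a normal measure $\mu$ then $\alg(\mu)$ is atomless. So $w(K)\ge\pi(\alg(\mu))\ge\cof(\NN)$ by Lemma \ref{bounds}, Maharam's theorem and (\ref{density}).

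Conversely, given $\kappa\ge\cof(\NN)$, we need an algebra satisfying \ref{main}(i). For $\kappa\le\con$ take $\alg_\omega$. For $\kappa>\con$ let $\tau$ be the least infinite cardinal with $\tau^\omega\ge\kappa$. Then $\omega<\tau\le\kappa$, and by minimality $\sigma^\omega<\tau$ for all $\sigma<\tau$. If $\cf\tau>\omega$ then $\tau^\omega=\tau=\kappa$, and $\alg_\tau$ will do. Otherwise let infinite cardinals $\tau_n$ increase strictly to $\tau$, and let $\alg$ be the direct product of the algebras $\alg_{\tau_n}$, taken with positive weights of sum $1$. Then
\[\pi(\alg)\le\sum_n\tau_n^\omega\le\tau\le\kappa\le\tau^\omega=|\alg|.\qedhere\]
\end{proof}

\section{Proofs of Theorems \ref{paths} and \ref{rigid}}\label{last}

Both negative results come from one observation, close in spirit to the theorem of Fishel and Papert.

\begin{lemma}\label{const}
Let $\mu\in P(K)$ be normal and let $\HH\sub C(K)$ be countable. There is a continuous $u:K\to[0,1]$ such that the set $G=\{u>0\}$ has measure $1$ and every $h\in\HH$ is constant on each connected subset of $G$.
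\end{lemma}

\begin{proof}
For $h\in\HH$ choose a countable dense set $D_h\sub\er$ with $\mu(h^{-1}(D_h))=0$. The Borel set $B=K\sm\bigcup_{h\in\HH}h^{-1}(D_h)$ has measure $1$. Each $h\in\HH$ maps a connected subset of $B$ onto an interval missing $D_h$, so is constant on it. By Lemma \ref{bounds}, $\mu(\wn B)=1$. By regularity and Urysohn's lemma, $\wn B$ contains a cozero set of measure $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rigid}]
For rational $q\in[0,1]$ and $h\in C(K)$ consider the closed sets
\begin{align*}
E_q&=\{x:H(x,s)=x\mbox{ for all }s\le q\},\\
E_{q,h}&=\{x:h(H(x,s))=h(x)\mbox{ for all }s\le q\}.
\end{align*}
We have $E_q=\bigcap_hE_{q,h}$. Since $\mu$ is Radon, there is a countable $\HH\sub C(K)$ such that, for every $q$, the set $E_q'=\bigcap_{h\in\HH}E_{q,h}$ satisfies $\mu(E_q'\sm E_q)=0$. Take $G$ from Lemma \ref{const}.

Let $x\in G\sm E_1$, and let $t<1$ be the largest number such that $H(x,s)=x$ for all $s\le t$. As $G$ is open, there is a rational $q\in(t,1]$ with $H(\{x\}\times[0,q])\sub G$. This set is connected, so $x\in E_q'\sm E_q$. It follows that $G\sm E_1$ is null. The closed set $E_1$ therefore has measure $1$ and contains the support of $\mu$.

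If $K$ is a continuum then $\mu$ vanishes on points. Its support then has more than one point, so $H(\cdot,1)$ is not constant.
\end{proof}

\begin{lemma}\label{nopath}
If a path-connected continuum $K$ carries a normal measure $\mu$ then $K$ is a union of $\omega_1$ many $\mu$-null sets.
\end{lemma}

\begin{proof}
Let $u_0\in C(K)$ be nonconstant. For $0<\xi<\omega_1$, apply Lemma \ref{const} to $\{u_\eta:\eta<\xi\}$ to get $u_\xi$ and $G_\xi=\{u_\xi>0\}$. We check that the null sets $K\sm G_\xi$ cover $K$.

Suppose that $x$ lies in every $G_\xi$. Take a path $\gamma:[0,1]\to K$ with $\gamma(0)=x$ and $u_0(\gamma(1))\neq u_0(x)$. Let $t$ be the largest number such that all the functions $u_\xi\circ\gamma$ are constant on $[0,t]$. Then $t<1$. For $\xi>0$ we have $u_\xi(\gamma(t))=u_\xi(x)>0$, so $\gamma([t,q])\sub G_\xi$ for some rational $q\in(t,1]$. A single $q$ serves uncountably many $\xi$. Then every $u_\eta$ is constant on $\gamma([t,q])$, which contradicts the choice of $t$.
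\end{proof}

We turn to the construction. For $y\in[0,1]^{\omega_1\times J}$, let $y_\xi\in[0,1]^J$ be the $\xi$th row of $y$. For $s\in[0,1]$ define $y^{\xi,s}$ to be the point whose $\eta$th row is $y_\eta$ for $\eta<\xi$, is $sy_\xi$ for $\eta=\xi$, and is $0$ for $\eta>\xi$.

\begin{lemma}\label{rows}
Let $K\sub[0,1]^{\omega_1\times J}$ be a nonempty compact set such that for every $y\in K$
\begin{itemize}
\item[(A)] $y_\xi=0$ for all but countably many $\xi$;
\item[(B)] $y^{\xi,s}\in K$ for all $\xi<\omega_1$ and $s\in[0,1]$.
\end{itemize}
Then every separable subset of $K$ lies in a contractible subset of $K$. Hence $K$ is path-connected and its homotopy groups are trivial.
\end{lemma}

\begin{proof}
By (A), a separable subset lies in the closed set
\[K^\delta=\{y\in K:y_\xi=0\mbox{ for }\xi\ge\delta\}\]
for some $0<\delta<\omega_1$. Take a strictly increasing continuous sequence $(t_\xi)_{\xi\le\delta}$ of reals with $t_0=0$ and $t_\delta=1$. For $\xi<\delta$ let $r_\xi$ be $0$ on $[0,t_\xi]$, be $1$ on $[t_{\xi+1},1]$, and be affine in between. For $y\in K^\delta$ let $H(y,t)$ have rows $r_\xi(t)y_\xi$ for $\xi<\delta$ and zero rows otherwise. The map $H$ is continuous, $H(y,0)=0$ and $H(y,1)=y$. Each $t<1$ belongs to some $[t_\xi,t_{\xi+1})$, and then $H(y,t)=y^{\xi,r_\xi(t)}\in K^\delta$ by (B). So $K^\delta$ is contractible.
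\end{proof}

To secure (A) we shall avoid an increasing sequence of null sets, as is done in \cite{Ku81,KM95,Pl20}.

\begin{lemma}\label{levels}
Assume $\cov(\NN_{\omega_1})=\omega_1$. Let $\tau$ be uncountable, let $X$ be the Stone space of $\alg_\tau$ and let $\rho=\pi(\alg_\tau)$. There is an irreducible map from $X$ onto a set $K\sub[0,1]^{\omega_1\times\rho}$ satisfying {\rm(A)} and {\rm(B)}.
\end{lemma}

\begin{proof}
View $\alg_\tau$ as the measure algebra of $\Omega_*\times\prod_{\xi<\omega_1}\Omega_\xi$, where every factor is a copy of $2^\tau$. Let $\algb_\xi$ be the subalgebra determined by $\Omega_*$ and the factors $\Omega_\eta$ with $\eta<\xi$. Let $\algc_\xi$ be the subalgebra determined by $\Omega_\xi$. All these algebras are isomorphic to $\alg_\tau$, and $\alg_\tau=\bigcup_\xi\algb_\xi$. For each $\xi$, the algebras $\algb_\xi$ and $\algc_\eta$, $\eta\ge\xi$, are stochastically independent. The Stone space of each subalgebra is a quotient of $X$ in the natural way.

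Apply Lemma \ref{basic}(a) with $b=1$ recursively, $\rho$ times, on the Stone space of $\algc_\xi$; after $\alpha$ steps the image is $[0,1]^\alpha$. This gives continuous functions $g_{\xi,j}:X\to[0,1]$, $j<\rho$, that factor through this Stone space and together map $X$ onto $[0,1]^\rho$.

By our assumption, $\Omega_*$ is the union of an increasing sequence of null sets $N_\xi$, $\xi<\omega_1$. Choose a dense family $\{b_{\xi,j}:j<\rho\}$ of nonzero elements of $\algb_\xi$. Using regularity to shrink them, we may assume that $b_{\xi,j}$ lies below the element determined by a compact set $F_{\xi,j}\sub\Omega_*\sm N_\xi$. Put
\[f_{\xi,j}=\chi_{b_{\xi,j}}\cdot g_{\xi,j},\qquad \vf=(f_{\xi,j})_{\xi<\omega_1,\,j<\rho},\qquad K=\vf(X).\]
By independence each $f_{\xi,j}$ is nonzero. Since the elements $b_{\xi,j}$ are dense in $\alg_\tau$, the map $\vf$ is irreducible.

Let $y=\vf(x)$. If (A) fails for $y$ then $x\in b_{\xi,j(\xi)}$ for uncountably many $\xi$ and suitable $j(\xi)$. The corresponding compact sets $F_{\xi,j(\xi)}$ have the finite intersection property. A common point of them lies in no $N_\xi$, which is impossible.

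To check (B), put $z=y^{\xi,s}$, and fix a finite $S\sub\omega_1\times\rho$ and $\eps>0$. For $\eta<\xi$ the function $f_{\eta,j}$ factors through the Stone space of $\algb_\xi$. Hence there is $a\in\algb_\xi$ containing $x$ such that
\begin{itemize}
\item[--] $|f_{\eta,j}-y_{\eta,j}|<\eps$ on $a$ whenever $(\eta,j)\in S$ and $\eta<\xi$;
\item[--] $a\sub b_{\xi,j}$ whenever $(\xi,j)\in S$ and $y_{\xi,j}>0$.
\end{itemize}
For each $\eta\ge\xi$ occurring in $S$, choose a nonzero $e_\eta\in\algc_\eta$ on which $|g_{\eta,j}-z_{\eta,j}|<\eps$ for all $j$ with $(\eta,j)\in S$. By independence there is $x'\in a\cap\bigcap_\eta e_\eta$.

We claim that $|f_{\eta,j}(x')-z_{\eta,j}|<\eps$ for all $(\eta,j)\in S$. This is clear for $\eta<\xi$. If $\eta\ge\xi$ and $z_{\eta,j}=0$ then $0\le f_{\eta,j}(x')\le g_{\eta,j}(x')<\eps$. If $\eta\ge\xi$ and $z_{\eta,j}>0$ then $\eta=\xi$ and $y_{\xi,j}>0$, so $x'\in b_{\xi,j}$ and $f_{\xi,j}(x')=g_{\xi,j}(x')$. This proves the claim, and $z\in K$ because $K$ is closed.
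\end{proof}

\begin{proof}[Proof of Theorem \ref{paths}]
Clearly (iii) implies (ii), and (ii) implies (i) by Lemmas \ref{nopath} and \ref{cover}.

Assume (i), and let $\alg$ be nowhere separable, with Stone space $X$. In its Maharam decomposition all $\tau_n$ are uncountable. Lemma \ref{levels} gives irreducible maps $\vf_n:a_n\to K_n\sub[0,1]^{\omega_1\times J_n}$, where we take the sets $J_n$ pairwise disjoint and $|J_n|=\pi(\alg_{\tau_n})\le\pi(\alg)$. Extend each $\vf_n$ by zero outside $a_n$. Together these maps define
\[\vf:X\to[0,1]^{\omega_1\times J},\qquad J=\bigcup_nJ_n.\]
By (B), every $K_n$ contains $0$. So $K=\vf(X)$ is the union of the natural copies of the spaces $K_n$, and it satisfies (A) and (B). Every nonzero element of $\alg$ contains the cozero set of a nonzero coordinate function of $\vf$, so $\vf:X\to K$ is irreducible. Thus $K$ represents $\alg$. We have $w(K)\le|J|\le\pi(\alg)$, with equality by Lemma \ref{bounds}. Lemma \ref{rows} completes the proof.
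\end{proof}

We close with the case that Theorem \ref{paths} does not decide. If a path-connected continuum carries a normal measure of countable type then $\cov(\NN)=\omega_1$, by Lemmas \ref{nopath} and \ref{cover}. In the other direction, $\cof(\NN)=\omega_1$ is sufficient. Indeed, the space with a measure of countable type built under that assumption in \cite{Pl20} satisfies (A) and (B), with one coordinate in each row. We have not been able to close the gap between these two conditions.

\begin{problem}
Does $\cov(\NN)=\omega_1$ imply that $\alg_\omega$ is represented by a path-connected continuum?
\end{problem}

\end{document}
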